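# Gaussian fluctuations of the eigenvalue counting function of random spatial networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a central limit theorem for the number of adjacency eigenvalues below a fixed energy in random geometric graphs and weighted random connection models. It holds in every dimension $d\ge2$, at almost every energy, with a strictly positive limiting variance, and also in functional form. The weights need only a finite mean, so scale-free networks are included. For the Anderson model on $\mathbb Z^d$ with a positive single-site density, such as the Gaussian, we obtain a central limit theorem at every energy and every disorder strength. Under a logarithmic integrability condition we also prove that its density of states is continuous. No localization assumption is used.

## 1. Results

### The model

Let $\mu$ be a probability measure on $[1,\infty)$ and let $\lambda=\mathrm{Leb}\otimes\mu$ on $\mathbb R^d\times[1,\infty)$. The vertices of the weighted random connection model form a Poisson process with intensity $\lambda$. Two vertices $x=(\bar x,u)$ and $y=(\bar y,v)$ are joined, independently of all other pairs, with probability
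$$\Phi(x,y)=\varphi\big(|\bar x-\bar y|^d/\kappa(u,v)\big).$$
We assume:

- **(A1)** $\varphi:[0,\infty)\to[0,1]$ is non-increasing, and $0<\int_0^\infty\varphi^\gamma<\infty$ for some $\gamma\in(0,1)$.
- **(A2)** $\int u\,\mu(du)<\infty$. The kernel $\kappa\ge1$ is symmetric and satisfies $|\kappa(u,v)-\kappa(u',v)|\le C|u-u'|\,v$.

This covers the random geometric graph of any radius, the profiles $(1+t)^{-\alpha}$ for all $\alpha>1$, and the product, sum, minimum and maximum kernels. It allows power-law degrees with infinite variance.

Let $G_W$ be the subgraph induced by the vertices with $\bar x\in W$, and let $A_W$ be its adjacency matrix. Let $N_W(E)$ be the number of eigenvalues of $A_W$ in $(-\infty,E]$. Thus $N_W(\infty)$ is the number of vertices. For a cube $W_n$ of volume $n$, put
$$\mathcal Z_n(E)=n^{-1/2}\big(N_{W_n}(E)-\mathbb EN_{W_n}(E)\big).$$

**Theorem 1.** *Let $d\ge2$ and assume (A1) and (A2). There is a Borel set $\mathcal N\subset\mathbb R$ of Lebesgue measure zero with the following properties.*

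*(a) For $E_1,\dots,E_r\in(\mathbb R\setminus\mathcal N)\cup\{\infty\}$, the vector $(\mathcal Z_n(E_j))_{j\le r}$ converges in law to a centred Gaussian vector, and its covariances converge. Each limiting variance is strictly positive.*

*(b) If $\nu$ is a finite measure on $\mathbb R\cup\{\infty\}$ with $\nu(\mathcal N)=0$, then $\mathcal Z_n$ converges in law in $L^2(\nu)$ to a centred Gaussian element.*

*(c) If $f$ is left-continuous and of bounded variation, with $|df|(\mathcal N)=0$, then $n^{-1/2}(\operatorname{Tr}f(A_{W_n})-\mathbb E\operatorname{Tr}f(A_{W_n}))$ converges to a centred Gaussian. This includes every absolutely continuous $f$ with $f'\in L^1$.*

The method also applies to the Anderson model. Let $A_L$ be the adjacency matrix of $\{1,\dots,L\}^d\subset\mathbb Z^d$, let $(v_x)$ be i.i.d. with density $g$, and let $N_L(E)$ be the counting function of $A_L+\operatorname{diag}(v)$.

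**Theorem 2.** *Let $d\ge1$ and let $g>0$ almost everywhere.*

*(a) For every $E\in\mathbb R$, the variance of $N_L(E)$ is of order $L^d$, and*
$$\frac{N_L(E)-\mathbb EN_L(E)}{\sqrt{\operatorname{Var}N_L(E)}}$$
*converges in law to a standard Gaussian.*

*(b) If $\int\frac{\log g(v)}{1+v^2}\,dv>-\infty$, then $L^{-d}\operatorname{Var}N_L(E)$ converges for every $E$.*

*(c) If in addition $g$ is continuous and vanishes at infinity, then the integrated density of states is continuously differentiable on $\mathbb R$.*

These hypotheses are invariant under rescaling of $v$, so the disorder may be arbitrarily weak. Part (a) includes Gaussian disorder. Parts (b) and (c) include Student laws and densities proportional to $e^{-|v|^\alpha}$ with $0<\alpha<1$.

### Previous results

Hirsch, Nam and Otto [2] proved a central limit theorem (CLT) for $\operatorname{Tr}f(A)$ in random geometric graphs, for $f$ in a weighted $H^2$ space. Hirsch, Nam, Otto and Svane [1] extended this to weighted random connection models. For non-polynomial $f$ they need two derivatives, an exponential moment of the weights, and $\int\varphi^{1/4}<\infty$. Sharp spectral cutoffs and scale-free networks are outside the scope of that theorem. For sparse Erdős–Rényi graphs, the CLT of Benaych-Georges, Guionnet and Male [3] also requires an absolutely continuous test function.

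For the Anderson model, Reznikova [4] proved a CLT for $N_L(E)$ in $d=1$. In higher dimensions, CLTs are known for polynomials (Grinshpon and White [5]), for $C^1$ functions (Dolai [6]), and for mesoscopic counts in the localized regime [7]. The density of states is bounded when $g$ is bounded (Wegner [8]). Further regularity in $d\ge2$ is known at strong disorder or under localization [9, 10], and for the Cauchy law and its convolutions [11, 12].

To my knowledge, Theorem 1 is the first CLT for the eigenvalue counting function of these networks, and Theorem 2 is new for $d\ge2$.

The results have limits. Our set $\mathcal N$ contains the algebraic numbers, so the nullity is not covered, and I do not know whether $\mathcal N$ can be removed. Unlike [1], we give no rates, we treat only bounded test functions, and we need a Lipschitz kernel. Compactly supported Anderson potentials are not covered.

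### The idea

Cutting the window into pieces can change $N_W(E)$ by a surface term, which for $d\ge2$ is at least as large as the fluctuations. Su [13] recently overcame such a term for planar optimization problems, by an argument specific to $d=2$. Stabilization methods such as [14] require the effect of inserting a vertex to converge as $W$ grows. Here that effect is $0$ or $1$, according to the sign of a Green function at a real energy. There is no reason for it to converge if the eigenfunctions are extended.

We show that its conditional expectation converges. Averaging over a Cauchy potential replaces that potential by $-i$, as Lloyd [11] observed, and so creates an absorbing site. In the presence of absorbing sites of density $p$, a perturbation of rank $o(pn)$ hardly changes a typical Green function.

A graph has no potential. However, it contains rare subgraphs whose Schur complements imitate a Cauchy potential, and the rarer they are, the better the imitation. So at every small density $p$ the graph contains absorbing sites, up to an error much smaller than $pn$. These errors can be summed over dyadic scales.

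## 2. Absorption

For a complex symmetric matrix $H$, put $\operatorname{Im}H=(H-H^*)/2i$. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert–Schmidt norms. We use three standard facts.

**(F1)** If $H$ is invertible, $\operatorname{Im}H\le0$, $b$ is a real matrix and $\operatorname{Im}w<0$, then $H+wbb^T$ is invertible. Indeed, a kernel vector $y$ has $b^Ty=0$, and hence $Hy=0$.

**(F2)** If $F$ is bounded and holomorphic in the lower half-plane and $w$ is a centred Cauchy variable of scale $s$, then $\mathbb EF(w)=F(-is)$.

**(F3)** Boole's equality (see [15]): if $A$ is real symmetric and $a$ is a real vector, then $\{E:|a^T(A-E)^{-1}a|>L\}$ has Lebesgue measure $2|a|^2/L$.

**Lemma 3.** *Let $H$ be invertible and let $a$ be a real matrix with $-\operatorname{Im}H\ge aa^T$. Then $\|a^TH^{-1}a\|\le1$. If $(H',a')$ is another such pair, of the same dimensions, then*
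$$\|a^TH^{-1}a-a'^TH'^{-1}a'\|_1\le2\operatorname{rank}(H-H')+4\operatorname{rank}(a-a').$$

*Proof.* For $y=H^{-1}a\xi$ we have $|a^Ty|^2\le-\operatorname{Im}(y^*Hy)\le|a^Ty|\,|\xi|$, which is the first claim. The difference in the second claim therefore has norm at most $2$. Its rank is at most $\operatorname{rank}(H-H')+2\operatorname{rank}(a-a')$. ∎

The next lemma shows that an approximate Cauchy variable can be replaced by an exact one.

**Lemma 4.** *Let $H,a$ be as in Lemma 3, and let $b_1,\dots,b_s$ be real matrices with two columns each. Let $0<\delta<1$, and let $w_1,\dots,w_s$ be i.i.d. Cauchy of scale $1-\delta$. Let $Z_j=Z(w_j)$ be real symmetric $2\times2$ matrices with $\mathbb P(\|Z_j-w_jI\|>\delta)\le C_0\delta$. Put*
$$H_Z=H+\sum_jb_jZ_jb_j^T,\qquad H_w=H+\sum_j(w_j-i\delta)b_jb_j^T.$$
*If $H_Z$ is almost surely invertible, then*
$$\mathbb E\|a^TH_Z^{-1}a-a^TH_w^{-1}a\|_1\le(64+4C_0)\delta s.$$

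*Proof.* Whenever $\|Z_j-w_jI\|>\delta$, replace $Z_j$ by $(w_j-i\delta)I$. This preserves invertibility by (F1). By Lemma 3 it costs at most $4C_0\delta s$ in expectation. We may thus assume that $H_Z=H_w+b\Delta b^T$, where $b=(b_1,\dots,b_s)$ and $\|\Delta\|\le2\delta$.

Put $X=b^TH_w^{-1}b$ and $Y=a^TH_w^{-1}b$. Then
$$\operatorname{Im}X=(H_w^{-1}b)^*(-\operatorname{Im}H_w)(H_w^{-1}b)\ge Y^*Y+\delta X^*X.$$
By Lemma 3, $\|X\|\le1/\delta$ when all $w_j$ lie in the lower half-plane. So (F2) gives $\mathbb EX=b^T(H-ibb^T)^{-1}b$, which has norm at most $1$. Taking traces,
$$\mathbb E\big(\|Y\|_2^2+\delta\|X\|_2^2\big)\le2s.$$

Up to sign, the difference to be estimated is $P=Y\Delta(1+X\Delta)^{-1}Y^T$. The number $r$ of singular values of $X\Delta$ above $1/2$ is at most $16\delta^2\|X\|_2^2$. Hence $(1+X\Delta)^{-1}$ is a matrix of norm at most $2$ plus a matrix of rank at most $r$. Consequently $P$ is a matrix of trace norm at most $4\delta\|Y\|_2^2$ plus a matrix of rank at most $r$. Since $\|P\|\le2$, Weyl's inequality for singular values gives
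$$\|P\|_1\le2r+4\delta\|Y\|_2^2\le32\delta\big(\|Y\|_2^2+\delta\|X\|_2^2\big).$$
Taking expectations finishes the proof. ∎

## 3. Subgraphs that imitate a potential

In Sections 3–5 the energy $E$ is a fixed transcendental number. Thus $A-E$ is invertible for every integer matrix $A$.

A *gadget* is a graph made of two cliques. The second clique consists of *points* $1,\dots,r$. The first consists of a finite list of nonempty *intervals* of $\{1,\dots,r\}$, with repetitions allowed. Each interval is joined to the points it contains.

Let $\mathbf 1$ be the matrix whose two columns are the indicators of the two cliques. If $A$ is the adjacency matrix of the gadget, put
$$Z=-\mathbf 1^T(A-E)^{-1}\mathbf 1.$$

Let $K$ be a graph, and let $b$ be a $0/1$ matrix with two columns and rows indexed by $K$. To *attach the gadget along $b$* is to join every vertex of its $j$-th clique to the vertices marked by the $j$-th column of $b$. Eliminating the gadget by a Schur complement then replaces $A_K-E$ by
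$$A_K-E+bZb^T.\tag{1}$$

**Lemma 5.** *For all large $k$ and every real $w$ with $k^{-5}\le|1+w|\le k^5$, some gadget with at most $k^{1/4}$ vertices has $\|Z-wI\|\le k^{-5}$.*

*Proof.* Let $z=E+1$. Let $\mathsf B$ be the adjacency matrix of the bipartite incidence graph of the gadget, and put $Y=\mathbf 1^T(\mathsf B-z)^{-1}\mathbf 1$. Since $A-E=\mathsf B-z+\mathbf 1\mathbf 1^T$, we have $Z=(1+Y)^{-1}-1$. It is therefore enough to bring $Y$ within $k^{-20}$ of $((1+w)^{-1}-1)I$.

Put $M=\lfloor k^{1/30}\rfloor$. We show that every real symmetric $Y_*$ with $\|Y_*\|\le M^{200}$ is within $O(M^{-700})$ of the matrix $Y$ of a gadget with $O(M^7)$ vertices. This suffices. Implicit constants depend only on $z$.

We use two operations. Placing two interval systems side by side adds their matrices $Y$. Adding one interval that contains all the points changes $Y$, by the Schur formula, to
$$\Theta(Y)=Y-\frac{(e_1-Ye_2)(e_1-Ye_2)^T}{z+Y_{22}}.$$
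The gadget with $\beta$ points and $\alpha$ copies of the full interval has
$$Y^{\alpha,\beta}=\frac1{\alpha\beta-z^2}\begin{pmatrix}\alpha z&\alpha\beta\\ \alpha\beta&\beta z\end{pmatrix}=\begin{pmatrix}z/\beta&1\\1&0\end{pmatrix}+\frac{P_\beta}{\alpha-z^2/\beta},\qquad P_\beta=\frac z{\beta^2}\binom z\beta\binom z\beta^{T}.$$
The matrices $P_1,P_2,P_3$ form a basis of the symmetric $2\times2$ matrices.

*Step 1: fine adjustment.* We claim that for each $R\ge1$ there is a centre $Y_R$, with $\|Y_R\|=O(RM^2)$, such that every symmetric matrix within distance $R$ of $Y_R$ is realised up to $O(M^{-700})$ with $O(RM^3)$ vertices.

For $\beta\le3$ and $1\le j\le700$, the $j$-th forward difference of $\alpha\mapsto Y^{\alpha,\beta}$ at $\alpha=M$ equals $d_{j,\beta}P_\beta$, where $|d_{j,\beta}|\asymp M^{-j-1}$. Expand the coefficient of $P_\beta$ greedily in $d_{1,\beta},\dots,d_{700,\beta}$. This writes any symmetric matrix of norm at most $R$ as
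$$\sum_{\beta=1}^3\ \sum_{\alpha=M}^{M+700}n_{\alpha,\beta}Y^{\alpha,\beta}+O(M^{-700}),$$
with integers $|n_{\alpha,\beta}|\le n_0:=\lceil CRM^2\rceil$. Adding $Y_R=n_0\sum_{\alpha,\beta}Y^{\alpha,\beta}$ makes all coefficients nonnegative. This proves the claim.

*Step 2: large values.* We claim that every symmetric matrix of norm at most $2M^{200}$ is realised up to $C_1M^4$ with $O(M^3)$ vertices, for a constant $C_1$.

A single point has $Y_{22}=-1/z$, while $Y^{1,\beta}_{22}$ has the sign of $z$ when $\beta>z^2$. Apply Step 1 with a large constant $R$, and add $O(M^2)$ copies of one of these two gadgets. We obtain a matrix $Y^\circ$ with $Y^\circ_{22}=-z$ and $\|Y^\circ\|=O(M^2)$, such that every matrix within distance $2$ of $Y^\circ$ is realised up to $O(M^{-700})$ with $O(M^3)$ vertices.

For $s\in\{-1,0,1\}$, put $y_s=(1-Y^\circ_{12}+s,\ z)^T$. For $|\tau|\ge1$,
$$\Theta\left(Y^\circ-\begin{pmatrix}0&s\\s&1/\tau\end{pmatrix}\right)=\tau y_sy_s^T+O(M^2).$$
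If $|\tau|=O(M^{204})$, an error $O(M^{-700})$ in the argument changes the left side by $O(\tau^2M^{4-700})=O(1)$.

The vectors $y_s$ are the images of $(s,1)^T$ under a linear map whose inverse has norm $O(M^2)$. So every symmetric matrix of norm at most $2M^{200}$ equals $\sum_s\tau_sy_sy_s^T$ with $|\tau_s|=O(M^{204})$. Drop the terms with $|\tau_s|<1$, at cost $O(M^4)$, and place the gadgets for the other terms side by side. This proves the claim.

*Step 3.* Take $R=C_1M^4$. Realise $Y_*-Y_R$ up to $R$ by Step 2, and realise the remainder by Step 1. ∎

For each $w$ as in Lemma 5, let $\mathcal I(w)$ be the first suitable gadget in some fixed enumeration. For all other $w$, let $\mathcal I(w)$ be empty, with $Z=0$.

We now place gadgets in space. If $0<\varphi<1$ on some open interval, fix $t_0$ in that interval. Otherwise fix the $t_0>0$ such that $\varphi=1$ on $(0,t_0)$ and $\varphi=0$ on $(t_0,\infty)$. For $x=(\bar x,u)$, define
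$$r_u=(t_0\kappa(u,u))^{1/d},\qquad x'=(\bar x+r_ue_1,\ u).$$
The map $x\mapsto x'$ preserves $\lambda$.

**Lemma 6.** *For each $u_0$ there is $c>0$ with the following property. Let $x=(\bar x,u)$ with $u\le u_0$, let a gadget have at most $m$ vertices, and let $0<h\le c/m$. Then its vertices can be given positions $\bar y_i$, within $O(mh)$ of $\bar x$ for the first clique and of $\bar x+r_ue_1$ for the second, such that the following holds. Any vertices*
$$y_i\in J_i:=\{(\bar y,v):|\bar y-\bar y_i|\le h^3,\ |v-u|\le h^3\}$$
*induce exactly the gadget with probability at least $c^{m^2}$.*

*Proof.* Put the point $j$ at $\bar x+r_ue_1+jhe_2$. For the interval $\{j_1,\dots,j_2\}$, let $l=(j_2-j_1+1)/2$ and put it at
$$\bar x+\Big(r_u-\sqrt{r_u^2-l^2h^2}\Big)e_1+\tfrac12(j_1+j_2)he_2.$$
The squared distance between the two is
$$r_u^2+h^2\big(j-j_1+\tfrac12\big)\big(j-j_2-\tfrac12\big).$$
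It is at most $r_u^2-h^2/4$ if the interval contains $j$, and at least $r_u^2+h^2/4$ otherwise. Moving the vertices within the sets $J_i$ changes squared distances and values of $\kappa$ by $O(h^3)$. So in the threshold case the induced graph is the gadget.

In the other case, $\Phi\ge c$ within each clique and $c\le\Phi\le1-c$ between the cliques. ∎

## 4. Cauchy variables hidden in the graph

Fix $\varepsilon\in(0,1/2)$ and $u_0$ with $\mu((u_0,\infty))\le\varepsilon$. Give the vertices independent uniform birth times in $[0,1]$, and let $t\le1-\varepsilon$. Let $B$ be a cube and let $W\supset B$ be a bounded Borel set. Put $r_*=1+\max_{u\le u_0}r_u$ and
$$V=\{(\bar x,u):\ \bar x\in B,\ \operatorname{dist}(\bar x,\partial B)>r_*,\ u\le u_0\}.$$
Constants may depend on $E$, $\varepsilon$, $u_0$ and the model. They never depend on $k$, $t$, $B$ or $W$.

For $x=(\bar x,u)$ and $y=(\bar y,v)$, the assumptions give
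$$\int\Phi(x,\cdot)^\gamma\,d\lambda\le Cu,\qquad\int|\Phi(x,\cdot)-\Phi(y,\cdot)|\,d\lambda\le Cu|\bar x-\bar y|+C|u-v|.\tag{2}$$
Indeed, (A2) implies $\kappa(u,v)\le Cuv$, and the first bound follows by scaling. For the second, monotonicity of $\varphi$ shows that changing $\kappa$ to $\kappa'$ costs $C|\kappa-\kappa'|$ in $L^1(\mathbb R^d)$. Writing the profile as a mixture of indicators of balls shows that a translation by $s$ costs at most $C\kappa|s|$.

Let $K$ be a finite graph with vertices in $\mathbb R^d\times[1,\infty)$. A *probe at $x$* is a random $0/1$ matrix $a_x$ with two columns and rows indexed by $K$. Its entries are independent, and row $y$ has means $\Phi(x,y)$ and $\Phi(x',y)$. A *probe process of density $q$* is, conditionally on $K$, a Poisson process on $V$ of intensity $q\lambda$ with independent probes at its points.

**Proposition 7.** *Let $k$ be large. Put $\delta=k^{-5}$ and $p=k^22^{-k}$, and let $q\le p$. One can construct on one probability space:*

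- *a graph $G$ distributed as $G_W$, and a finite graph $K$ containing the part $G_{\le t}$ of $G$ born by time $t$, where the law of $(K,G_{\le t})$ does not depend on $q$;*
- *given $(K,G_{\le t})$, independent probe processes $S$ and $T$ for $K$, of densities $p$ and $q$;*
- *i.i.d. Cauchy variables $(w_x)_{x\in S}$ of scale $1-\delta$, independent of $(K,G_{\le t},S,T)$;*
- *a probe process of density $q$ for $G$, with the same points as $T$ and the same entries on $G_{\le t}$.*

*Let $\widehat G$ be obtained from $K$ by attaching $\mathcal I(w_x)$ along $a_x$ for each $x\in S$. Extend the probes of $T$ by zero on the gadgets. Then $G$ and $\widehat G$, together with their probes at the points of $T$, agree after deleting a set of vertices of expected size at most $Ck^{-4}p|B|$.*

*Proof.* Put $m=k^{1/4}$, $h=\delta^2$ and $\theta=\delta^{d+2}<\varepsilon$. Call a vertex *late* if it lies in $B$ and is born after time $1-\theta$. Let $G_0$ be the graph on the remaining vertices in $W$.

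Cut $B$ into cells by a grid of mesh $1/\delta$ anchored at a corner of $B$. The *content* of a cell $Q$ consists of its late vertices, their mutual edges, and their edges to $G_0$. Given $G_0$, the contents are independent. Denote their laws by $P_Q$. Given the contents, the edges between different contents are drawn independently.

*Step 1: ideal contents.* Given $G_0$ and $x=(\bar x,u)\in V$, sample a Cauchy variable $w$ and a probe at $x$ for $G_0$. Consider the following conditions.

1. The distance from $\bar x$ to the boundary of its cell exceeds $r_*$.
2. $\mu([u-h^3,u+h^3])\ge h^6$.

If both hold, sample the vertices $y_i$ of $\mathcal I(w)$ independently, from $\lambda$ conditioned on the sets $J_i$ of Lemma 6, and attach the gadget along the probe. This produces a content for the cell of $\bar x$. Put $\eta=\delta^{1/(1-\gamma)}$. Call the outcome *good* if it also satisfies:

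3. For every $i$, a vertex at $y_i$ would receive exactly its assigned neighbourhood in $G_0$, under the connection rule, with probability at least $\eta/2$.

We claim that
$$\int_V\mathbb P(\text{the outcome at }x\text{ is not good})\,\lambda(dx)\le C\delta|B|.\tag{3}$$

If $B$ has side $\ell$, at most $\ell\delta$ grid hyperplanes in each direction meet its interior. This handles condition 1.

For condition 2, cover $[1,u_0]$ by intervals of length $h^3$. An interval that contains a violating $u$ has mass below $h^6$. So the violating weights have total mass $O(h^3)$.

For condition 3, let $L_y$ be the law, given $G_0$, of the neighbourhood of $y$ in $G_0$. By (2),
$$\mathbb E\sum_{U}L_x(U)^\gamma\le\mathbb E\prod_{y\in G_0}\big(1+\Phi(x,y)^\gamma\big)\le C.$$
So a sample $U$ from $L_x$ has $L_x(U)<\eta$ with probability at most $C\eta^{1-\gamma}=C\delta$. For $y_i$ in the first clique, (2) also gives
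$$\mathbb P\big(L_{y_i}(U)<L_x(U)/2\big)\le2\,\mathbb E\,d_{TV}(L_x,L_{y_i})\le Cmh.$$
The same bounds hold for $x'$ and the second clique. Since $m^2h\le\delta$, this proves (3).

*Step 2: domination.* Given $G_0$, let $\nu_Q$ be the following measure on contents: take the law of the ideal content, restricted to good outcomes, and integrate it against $\lambda(dx)$ over $x\in V$ with $\bar x\in Q$.

Fix $x$ and $w$, and let $j\le m$ be the size of the gadget. We compare densities of ordered $j$-tuples with respect to $\lambda^j$ times counting measure on edge configurations. By condition 2, the ideal density is at most $(Ch^{-3d-6})^j$. By Lemma 6 and condition 3, the density of $P_Q$ at a good outcome is at least
$$e^{-\theta|Q|}\,\frac{\theta^j}{j!}\,c^{m^2}(\eta/2)^j.$$
The ratio is at most $e^{C(m^2+m\log k)}\le e^{C\sqrt k}$. Since $|Q|\le\delta^{-d}$ and $p=k^22^{-k}$, we conclude that $p\nu_Q\le P_Q$ for large $k$.

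Let $\beta_Q\le p|Q|\le\delta$ be the total mass of $p\nu_Q$. Then
$$P'_Q=\frac{P_Q-e^{-\beta_Q}p\nu_Q}{1-\beta_Qe^{-\beta_Q}}$$
is a probability measure, and $P'_Q\le2P_Q$.

*Step 3: the coupling.* Build $K$ from $G_0$ by adding independent contents with laws $P'_Q$, and then independent edges between different contents.

Independently of this, given $G_0$, sample a Poisson process $S$ on $V$ of intensity $p\lambda$, with an outcome of Step 1 at each point. Complete its probes by sampling their entries at the late vertices of $K$.

Call a cell *active* if it contains exactly one good outcome. To build $G$ from $K$, replace the content of each active cell by the content of that outcome. Draw fresh edges, by the connection rule, between the new vertices and the contents of the other cells.

Given $G_0$, the contents of $G$ are independent, with laws
$$e^{-\beta_Q}p\nu_Q+(1-\beta_Qe^{-\beta_Q})P'_Q=P_Q.$$
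So $G$ has the law of $G_W$. Finally, let $T$ be an independent probe process on the union of the vertex sets of $G$ and $K$.

*Step 4: the discrepancy.* We delete three kinds of vertices.

- Delete every gadget whose outcome is not good, or is one of several good outcomes in a cell. By (3) this removes on average at most $m\big(C\delta p|B|+\mathbb E\sum_Q\beta_Q^2\big)\le Cm\delta p|B|$ vertices.
- Delete the late vertices of $K$ in active cells. On average there are at most $2\theta\delta^{-d}p|B|$ of them.
- Delete every remaining gadget that has a late neighbour outside itself, in $\widehat G$ or in $G$, or that carries a nonzero entry of a probe of $T$. Given $G_0$, late vertices have intensity at most $2\theta\lambda$ in both $K$ and $G$. Moreover $K$, and the contents of $G$ in the other cells, are conditionally independent of the outcomes in a given cell. By (2) this removes on average at most $Cm^2(\theta+q)p|B|$ vertices.

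What remains of $G$ and $\widehat G$ is identical. The total is at most $Cm\delta p|B|\le Ck^{-4}p|B|$. ∎

## 5. Independence of the window

For a graph $K$ with a set $T$ of probes and one further probe $a_x$, put
$$H_K(T)=A_K-E-i\sum_{y\in T}a_ya_y^T,\qquad\Omega_x^K(T)=a_x^TH_K(T)^{-1}a_x.$$
The inverse exists by (F1), and $\operatorname{Im}\Omega_x^K(T)\ge0$. We write $\Omega_x^W(T)$ when $K=G_W$, and $\Omega_x^W=\Omega_x^W(\emptyset)$.

Let $\mathcal A$ be the algebra of functions of $\Omega$ generated by the constants and the entries of $(\Omega+iD)^{-1}$, where $D$ ranges over positive diagonal $2\times2$ matrices. On $\{\operatorname{Im}\Omega\ge0\}$, the matrices $(\Omega+iD)^{-1}$ and $(\Omega+iD)^{-1}(\Omega+i)$ are bounded. So every $f\in\mathcal A$ is bounded there, and the resolvent identity gives
$$|f(\Omega)-f(\Omega')|\le C_f\|(\Omega+i)^{-1}-(\Omega'+i)^{-1}\|.$$

Let $a=(a_x)_{x\in T}$ and $H=H_K(T)$. For $x\in T$, the diagonal block of $a^TH^{-1}a$ at $x$ equals $i+(\Omega_x+i)^{-1}$, where $\Omega_x=\Omega_x^K(T\setminus x)$. Hence two systems with probes at the same points $T$ satisfy
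$$\sum_{x\in T}|f(\Omega_x)-f(\Omega'_x)|\le C_f\|a^TH^{-1}a-a'^TH'^{-1}a'\|_1.\tag{4}$$
This remains true when $A_K-E$ is replaced by any invertible symmetric matrix with nonpositive imaginary part.

Suppose that two graphs with their probes agree after deleting $r$ vertices. Pad them with isolated vertices to a common vertex set. Lemma 3 then bounds the right side of (4) by $12C_fr$.

We sample $a_x$ once for the infinite graph and restrict it to each window. Its first column gives the edges of a vertex inserted at $x$. Let $\mathcal F_t^x$ be the $\sigma$-field generated by the graph born by time $t$ and by the edges from $x$ to that graph.

**Proposition 8.** *For $f\in\mathcal A$, as the side of $B$ tends to infinity,*
$$\frac1{|B|}\int_V\mathbb E\Big|\mathbb E\big[f(\Omega_x^W)-f(\Omega_x^B)\,\big|\,\mathcal F_t^x\big]\Big|\,\lambda(dx)\longrightarrow0,$$
*uniformly over bounded $W\supset B$ and $t\le1-\varepsilon$.*

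*Proof.* Constants may now also depend on $f$. Let $T_q$ be a probe process of density $q$, and put
$$m^W_q(x)=\mathbb E\big[f(\Omega_x^W(T_q))\,\big|\,\mathcal F_t^x\big].$$
The main step is to show that, for large $k$,
$$\int_V\mathbb E\big|m^W_{2^{1-k}}-m^W_{2^{-k}}\big|\,d\lambda\le Ck^{-2}|B|.\tag{5}$$

Let $\xi_x$ be any function of $x$, of $G_{\le t}$, and of the edges from $x$ to $G_{\le t}$, with $|\xi_x|\le1$. For a random graph $K\supset G_{\le t}$, put
$$U_K(q)=\int_V\mathbb E\big[\xi_xf(\Omega_x^K(T_q))\big]\,\lambda(dx).$$
By duality, (5) follows from the same bound on $|U_G(2^{1-k})-U_G(2^{-k})|$, uniformly in $\xi$.

If $T$ and $T'$ are independent probe processes of densities $q$ and $q'$, the Mecke formula gives
$$q\,U_K(q+q')=\mathbb E\sum_{x\in T}\xi_xf\big(\Omega_x^K((T\setminus x)\cup T')\big).\tag{6}$$
Adding $T'$ is a perturbation of rank at most $2|T'|$. So (4), (6) and Lemma 3 give, for every such $K$,
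$$|U_K(q+q')-U_K(q)|\le C|B|\,q'/q.\tag{7}$$

Now take the coupling of Proposition 7 with $q\in\{2^{-k},2^{1-k}\}$. We transform the expression (6) for $qU_G(q)$ in three steps.

1. Replace $G$ by $\widehat G$. By Proposition 7 and (4), this costs at most $Ck^{-4}p|B|$.
2. Eliminate the gadgets by (1), which gives the matrix $H_K(T)+\sum_{y\in S}a_yZ(w_y)a_y^T$. Replace each $Z(w_y)$ by $(w_y-i\delta)I$. By Lemma 5, $\|Z(w_y)-w_yI\|\le\delta$ except with probability $O(\delta)$. So by Lemma 4 and (4), this costs at most $C\delta p|B|$.
3. Average over the $w_y$. By (F2), this replaces each $w_y-i\delta$ by $-i$, with no error.

By (6), the result is $qU_K(q+p)$. Therefore
$$|U_G(q)-U_K(q+p)|\le Ck^{-4}|B|\,p/q\le Ck^{-2}|B|.$$
The same $K$ serves for both values of $q$, and (7) gives
$$|U_K(p+2^{1-k})-U_K(p+2^{-k})|\le C|B|\,2^{-k}/p=Ck^{-2}|B|.$$
This proves (5).

For fixed $B$, the process $T_q$ is empty with probability tending to one as $q\to0$. Summing (5) over scales therefore gives
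$$\int_V\mathbb E\big|m_0^W-m^W_{2^{-k}}\big|\,d\lambda\le C|B|/k.\tag{8}$$
This also holds for $W=B$.

It remains to compare $W$ and $B$ at the fixed density $q=2^{-k}$. Remove all edges between $B$ and $W\setminus B$, and set all probe entries in $W\setminus B$ to zero. This turns each $\Omega_x^W(T_q\setminus x)$ into $\Omega_x^B(T_q\setminus x)$. The expected number of changes is at most
$$3\iint_{\bar x\in B,\ \bar y\notin B}\Phi(x,y)\,\lambda(dx)\lambda(dy),$$
which is $o(|B|)$ by (2) and dominated convergence. By (4) and the Mecke formula,
$$\int_V\mathbb E|m_q^W-m_q^B|\,d\lambda\le o(|B|)/q.$$
Combine this with (8). Let the side of $B$, and then $k$, tend to infinity. ∎

## 6. Proof of Theorem 1

Write $\check W=W\times[1,\infty)$. For a function $F$ of $G_W$, let $D_xF$ be the change in $F$ when a vertex is inserted at $x$. If $|F|$ is at most a constant times the number of vertices, then
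$$\operatorname{Var}F=\int_0^1\int_{\check W}\mathbb E\Big[\mathbb E[D_xF\mid\mathcal F_t^x]^2\Big]\,\lambda(dx)\,dt\tag{9}$$
(compare [16, Section 5]). Indeed, the Doob martingale of $F$ in birth time has finite variation, and it jumps by $\mathbb E[D_xF\mid\mathcal F_t^x]$ when $x$ is born at time $t$. The variance is the expected sum of the squared jumps, which the Mecke formula turns into (9).

By interlacing, $D_xN_W(E)\in\{0,1\}$ for every $E$. For transcendental $E$, the Schur complement at the inserted vertex is $-E-(\Omega_x^W)_{11}$. By additivity of inertia,
$$D_xN_W(E)=\chi(\Omega_x^W),\qquad\text{where }\chi(\Omega)=1\{\Omega_{11}>-E\}.$$

### Step 1: the exceptional set

Let $B_\ell=[0,\ell)^d$ for $\ell\in\mathbb N$. Put
$$\mathcal K_L=\{\Omega:\|\Omega\|\le L,\ |\Omega_{11}+E|\ge1/L\},\qquad\tau_\ell(E,L)=\ell^{-d}\int_{\check B_\ell}\mathbb P\big(\Omega_x^{B_\ell}\notin\mathcal K_L\big)\,\lambda(dx).$$
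Apply (F3) to the two columns of $a_x$ and to their sum. Apply it also to the diagonal resolvent entry of the inserted vertex, whose modulus is $|\Omega_{11}+E|^{-1}$. Since the mean degree is finite, this gives $\int\tau_\ell(E,L)\,dE\le C/L$.

By Fatou's lemma and monotonicity in $L$,
$$\lim_{L\to\infty}\liminf_{\ell\to\infty}\tau_\ell(E,L)=0\tag{10}$$
for almost every $E$. Let $\mathcal N$ consist of the algebraic numbers and the energies at which (10) fails. Fix $E\notin\mathcal N$.

### Step 2: approximating the indicator

Given $\varepsilon$ and $L$, we construct $f_\pm\in\mathcal A$ such that, on real symmetric matrices,
$$\operatorname{Re}f_-\le\chi\le\operatorname{Re}f_+,\qquad\operatorname{Re}(f_+-f_-)\le12\varepsilon+12\cdot1_{\mathcal K_L^c}.\tag{11}$$

Choose continuous functions $0\le g_-\le1_{(-E,\infty)}\le g_+\le1$ on the circle $\mathbb R\cup\{\infty\}$ that agree on $\{|\omega|\le L,\ |\omega+E|\ge1/L\}$. Let $\zeta(\omega)=(\omega-i)/(\omega+i)$. Choose polynomials $P_\pm$ with $|\operatorname{Re}P_\pm\circ\zeta-g_\pm|\le\varepsilon$. By the maximum principle, $-\varepsilon\le\operatorname{Re}P_\pm\le1+\varepsilon$ on the unit disc.

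Let $\psi(\Omega)=\operatorname{Tr}\,\Omega(\Omega+iL_1)^{-1}$, which belongs to $\mathcal A$. Its real part is the sum of $\omega^2/(\omega^2+L_1^2)$ over the two eigenvalues $\omega$ of $\Omega$. It lies in $[0,2]$, and it is at least $1/2$ when $\|\Omega\|\ge L_1$. Choose $L_1\ge L$ so large that it is at most $\varepsilon$ when $\|\Omega\|\le L$.

Finally, let
$$\tilde\zeta(\Omega)=1-2i\big[(\Omega+i\operatorname{diag}(1,L_2))^{-1}\big]_{11}=\zeta\Big(\Omega_{11}-\frac{\Omega_{12}^2}{\Omega_{22}+iL_2}\Big).$$
This function belongs to $\mathcal A$ and takes values in the closed unit disc. Choose $L_2$ so large that $|P_\pm(\tilde\zeta)-P_\pm(\zeta(\Omega_{11}))|\le\varepsilon$ when $\|\Omega\|\le L_1$.

Put $f_\pm=P_\pm(\tilde\zeta)\pm(2\varepsilon+2\psi)$. Considering the cases $\|\Omega\|\le L_1$ and $\|\Omega\|>L_1$ separately gives (11).

### Step 3: approximation by independent blocks

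Put $h^W=\mathbb E[D_xN_W(E)\mid\mathcal F_t^x]\in[0,1]$ and
$$e(\ell)=\sup_{W\supset B_\ell}\ \ell^{-d}\int_0^1\int_{\check B_\ell}\mathbb E|h^W-h^{B_\ell}|\,\lambda(dx)\,dt.$$
By (11),
$$|h^W-h^{B}|\le\sum_\pm\Big|\mathbb E\big[f_\pm(\Omega_x^W)-f_\pm(\Omega_x^B)\,\big|\,\mathcal F_t^x\big]\Big|+12\varepsilon+12\,\mathbb P\big(\Omega_x^B\notin\mathcal K_L\,\big|\,\mathcal F_t^x\big).$$
The pairs $(t,x)$ with $t>1-\varepsilon$ or $x\notin V$ contribute at most $2\varepsilon+o(1)$ to $e(\ell)$. So Proposition 8 gives
$$e(\ell)\le14\varepsilon+12\tau_\ell(E,L)+o(1).$$
By (10), $\liminf_\ell e(\ell)=0$.

Now pack $B_{\ell'}$ with disjoint translates of $B_\ell$, and compare both $h^W$ and $h^{B_{\ell'}}$ with the value for each translate. This gives $e(\ell')\le2e(\ell)+d\ell/\ell'$. Hence $e(\ell)\to0$.

Pack $W_n$ with disjoint translates $B$ of $B_\ell$, leaving volume $o(n)$ uncovered, and put
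$$\mathcal Z_{n,\ell}(E)=n^{-1/2}\sum_B\big(N_B(E)-\mathbb EN_B(E)\big).$$
The summands are i.i.d. Applying (9) to $N_{W_n}(E)-\sum_BN_B(E)$ gives
$$\limsup_{n\to\infty}\mathbb E|\mathcal Z_n(E)-\mathcal Z_{n,\ell}(E)|^2\le e(\ell)\longrightarrow0\qquad(\ell\to\infty).\tag{12}$$
For $E=\infty$ the left side is zero.

### Step 4: the limit theorems

For fixed $\ell$, the classical CLT applies to $\mathcal Z_{n,\ell}$ in $\mathbb R^r$. By (12), the laws and the covariances of $(\mathcal Z_n(E_j))_j$ form Cauchy sequences. The limit law is a limit of centred Gaussian laws, and so is centred Gaussian. This proves the convergence in (a).

By (9), $\mathbb E|\mathcal Z_n(E)-\mathcal Z_{n,\ell}(E)|^2\le1$ for all $E$. By the reverse Fatou lemma and dominated convergence, (12) therefore implies
$$\lim_{\ell\to\infty}\limsup_{n\to\infty}\mathbb E\|\mathcal Z_n-\mathcal Z_{n,\ell}\|_{L^2(\nu)}^2=0.$$
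The same argument, with the CLT for i.i.d. variables in a Hilbert space, proves (b).

Part (c) follows from (b) with $\nu=|df|+\delta_\infty$, because
$$\operatorname{Tr}f(A_W)=f(+\infty)N_W(\infty)-\int N_W(E)\,df(E).$$

### Step 5: positivity

For $E=\infty$ the limiting variance is $1$. For finite $E$, by (9), Jensen's inequality and the Mecke formula,
$$\frac{\operatorname{Var}N_{W_n}(E)}n\ge\Big(\frac1n\,\mathbb E\,\#\{\text{vertices whose deletion lowers }N_{W_n}(E)\}\Big)^2.$$

Take the gadget whose incidence graph is two disjoint copies of the complete bipartite graph $K_{\alpha,\alpha}$. Consider the vector equal to $1$ and $-1$ on the two sides of the first copy, and to $-1$ and $1$ on those of the second. It is an eigenvector of the gadget with eigenvalue $-\alpha-1$. Choose $\alpha$ with $-\alpha-1<E$.

Let $K_*$ be a minimal induced subgraph of this gadget that has an eigenvalue at most $E$. It is connected, and deleting any of its vertices lowers its count.

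Apply Lemma 6 with $u$ in the support of $\mu$. Together with (2), it shows that with positive probability a fixed large cube contains a connected component of the infinite graph isomorphic to $K_*$. By stationarity, the expected number of such components in $W_n$ is at least $cn$. So the limiting variance is positive. ∎

## 7. Proof of Theorem 2

Let $M$ be a real symmetric $n\times n$ matrix, and let $F$ be the number of negative eigenvalues of $M+\operatorname{diag}(v)$. In all uses below, every principal submatrix is almost surely invertible.

Write the Schur complement at the site $x$ as $v_x+\Gamma_x$. Then $\Gamma_x$ does not depend on $v_x$, and
$$F=1\{v_x+\Gamma_x<0\}+(\text{a term not depending on }v_x).\tag{13}$$
Let $\pi_x$ be the law of $\Gamma_x$, viewed on the circle $\mathbb R\cup\{\infty\}$. Its Fourier coefficients are
$$\hat\pi_x(j)=\mathbb E\Big(\frac{\Gamma_x+i}{\Gamma_x-i}\Big)^j.$$
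Let $\mathsf C$ be the standard Cauchy law and $\mathsf c$ its density.

**Lemma 9.** *Consider two such systems, with matrices $M,M'$ and independent potentials with laws $(\mu_y)$ and $(\mu'_y)$. Suppose that $\mu_x,\mu'_x\ge p\,\mathsf C$ for all $x$ in a set $I$, where $0<p<1$. Then*
$$\sum_{x\in I}|\hat\pi_x(j)-\hat\pi'_x(j)|\le\frac{4|j|}p\Big(\operatorname{rank}(M-M')+\sum_yd_{TV}(\mu_y,\mu'_y)\Big).$$

*Proof.* By conjugation we may assume $j>0$. Put each site of $I$ into a set $S$ independently with probability $p$. Give the sites of $S$ Cauchy potentials, and give the other sites of $I$ potentials with the residual laws $(\mu_x-p\mathsf C)/(1-p)$. Do the same in the second system, with the same $S$. Couple the potentials outside $S$ optimally. The expected number of disagreements outside $S$ is then $\sum_yd_{TV}(\mu_y,\mu'_y)$.

Let $H$ and $H'$ be the two matrices with all potentials on $S$ replaced by $-i$. By (F2),
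$$p\,\hat\pi_x(j)=\mathbb E\big[1_{x\in S}\,\big(1+2i(H^{-1})_{xx}\big)^j\big],$$
and the base of this power lies in the closed unit disc. The same holds for $H'$. Lemma 3 gives
$$\sum_{x\in S}|(H^{-1})_{xx}-(H'^{-1})_{xx}|\le2\operatorname{rank}(H-H'),$$
and the claim follows. ∎

From now on $\mu$ denotes the law with density $g$. For $p\le1/2$, let $\mu_p$ have density proportional to $\max(g,2p\,\mathsf c)$, and put $\delta(p)=\mathsf C\{g<2p\,\mathsf c\}$. Then
$$\mu_p\ge p\,\mathsf C,\qquad d_{TV}(\mu,\mu_p)\le2p\,\delta(p),\qquad\delta(p)\to0\ \text{ as }p\to0.\tag{14}$$

### Proof of (a)

Take $M=A_L-E$ and $n=L^d$. By the Efron–Stein inequality, $\operatorname{Var}F\le n$.

For the lower bound, we first show that the variables $\Gamma_x$ are tight, uniformly in $x$ and $L$. Fix all potentials except those of the $r\le2d$ neighbours of $x$. Adding $s$ to these $r$ potentials gives
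$$\Gamma_x=-E-\mathbf 1^T(\Sigma+s)^{-1}\mathbf 1,$$
where $\Sigma$ is an $r\times r$ Schur complement and $\mathbf 1$ is the all-ones vector. By (F3), the set $\{|\Gamma_x+E|>T\}$ meets a fixed cube of $\mathbb R^r$ in Lebesgue measure $O(1/T)$. Tightness follows from the absolute continuity of $\mu^{\otimes r}$.

The law $\mu$ has unbounded support on both sides. So (13) and tightness give $\operatorname{Var}\mathbb E[F\mid v_x]\ge c$, and hence
$$\operatorname{Var}F\ge\sum_x\operatorname{Var}\mathbb E[F\mid v_x]\ge cn.$$

By (14) we can choose $p=p_n\to0$ with $p\sqrt n\to\infty$ and $p\,\delta(p)\sqrt n\to0$. Changing one potential changes $F$ by at most $1$. So replacing $\mu$ by $\mu_p$, under an optimal coupling, changes $F$ by $o(\sqrt n)$ in $L^2$. It suffices to prove the CLT under $\mu_p$.

Reveal the potentials at independent uniform times in $[0,1]$, and let $I_t$ be the set of sites not revealed by time $t$. By (13), the Doob martingale of $F$ has jumps bounded by $1$. Its predictable quadratic variation is $\int_0^t\frac{Q_s}{1-s}\,ds$, where
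$$Q_t=\sum_{x\in I_t}\iint\rho(\omega,\omega')\,\pi_x(d\omega)\pi_x(d\omega'),\qquad\rho(\omega,\omega')=\operatorname{Cov}\big(1_{v<-\omega},1_{v<-\omega'}\big).\tag{15}$$
Here $\pi_x$ is the conditional law of $\Gamma_x$ at time $t$.

Under $\mu$, the kernel $\rho$ is continuous on the product of two circles, and the kernel under $\mu_p$ converges to it uniformly. Approximating it by a trigonometric polynomial shows that, for large $n$, $Q_t$ is within $\varepsilon|I_t|$ of
$$\widetilde Q_t=\sum_{x\in I_t}\ \sum_{|j|,|l|\le J}c_{jl}\,\hat\pi_x(j)\hat\pi_x(l),$$
where $J$ and the $c_{jl}$ do not depend on $n$.

By Lemma 9, changing the potential and the revealing time of one site changes $\widetilde Q_t$ by at most $C_\varepsilon/p$. The Efron–Stein inequality then gives
$$\operatorname{Var}\widetilde Q_t\le C_\varepsilon n/p^2=o(n^2).$$
Hence $\mathbb E|Q_t-\mathbb EQ_t|=o(n)$ for each $t$. Also $\mathbb EQ_t\le(1-t)n$. By dominated convergence, the predictable quadratic variation differs from its mean by $o(n)$ in $L^1$, uniformly in time.

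These means, divided by $n$, are $1$-Lipschitz in $t$, so they converge along subsequences. The martingale CLT [17, Theorem 7.1.4] says that martingales with uniformly vanishing jumps, whose continuous predictable quadratic variations converge in probability to a deterministic continuous function, converge to the Gaussian process with that variance function. Applying it along subsequences proves (a).

### Proof of (b)

The hypothesis gives
$$\sum_{k\ge1}\delta(2^{-k})\le1+\int\log_2^+(\mathsf c/g)\,d\mathsf C<\infty.$$
For dyadic $p$, put $\sigma(p)=\sum_{2^{-k}\le p}\delta(2^{-k})$, which tends to $0$ with $p$.

Consider two systems with the same fixed potentials outside $I$. On $I$, the first has i.i.d. potentials of law $\mu$. The second has i.i.d. potentials of law $\mu'$, a translate of $\mu$ by at most $1$.

Apply Lemma 9 to the consecutive terms of $\mu_p,\mu_{p/2},\dots$, which converge to $\mu$ in total variation. By (14), the resulting errors sum to $C|j|n\sigma(p)$. The same holds for the translated laws, since the translate of $\mu_p$ dominates $p\,\mathsf C/3$. One more application of Lemma 9 compares the two systems at level $p$. This gives
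$$\frac1n\sum_{x\in I}|\hat\pi_x(j)-\hat\pi'_x(j)|\le C|j|\Big(\sigma(p)+\frac{\operatorname{rank}(M-M')}{np}+\frac{d_{TV}(\mu,\mu')}p\Big).\tag{16}$$

Take $\mu'=\mu$. Let $M'$ be obtained from $M$ by cutting the box along a grid of mesh $\ell$, so that $\operatorname{rank}(M-M')\le Cn/\ell$. We have $\operatorname{Var}F=\int_0^1\frac{\mathbb EQ_t}{1-t}\,dt$, and likewise for $F'$. So (15), the trigonometric approximation and (16) show that
$$\sup_L\ n^{-1}|\operatorname{Var}F-\operatorname{Var}F'|\longrightarrow0\qquad(\ell\to\infty).$$
The blocks are independent, so $n^{-1}\operatorname{Var}F'\to\ell^{-d}\operatorname{Var}N_\ell(E)$ as $L\to\infty$. Hence $L^{-d}\operatorname{Var}N_L(E)$ is a Cauchy sequence.

### Proof of (c)

Take $M=A_L$ and potentials $v_x-s_x$. By (13),
$$\partial_{s_x}\mathbb EF=\mathbb E\,g(s_x-\Gamma_x).$$
This is continuous in $(s_y)_y$, because translation of $\mu$ is continuous in total variation. Setting every $s_y$ equal to $E$ gives
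$$\frac1n\frac d{dE}\mathbb EN_L(E)=\frac1n\sum_x\int g(E-\omega)\,\pi_x^E(d\omega),$$
where $\pi_x^E$ is the law of $\Gamma_x$ for the potentials $v-E$.

The function $g$ is uniformly continuous, and $\omega\mapsto g(E-\omega)$ is continuous on the circle. Approximate the latter by trigonometric polynomials, and apply (16) with $M'=M$ to two translates of $\mu$. This shows that the derivatives above are equicontinuous at each $E$, uniformly in $L$. They are also bounded by $\|g\|_\infty$.

The functions $n^{-1}\mathbb EN_L$ converge to the integrated density of states (see [15]). By the Arzelà–Ascoli theorem, this limit is continuously differentiable. ∎
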